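\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[From heterodimensional to homoclinic tangencies]{A short proof that heterodimensional tangencies on cycles lead to homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kiriki, Nishizawa and Soma proved that a generic two-parameter unfolding of a $3$-dimensional heterodimensional cycle with a heterodimensional tangency contains quadratic homoclinic tangencies which unfold generically. We give a short proof of their theorem. The tangencies are the solutions of three explicit equations whose limit has a triangular Jacobian matrix. The invertibility of this matrix shows at once that they exist, are quadratic and unfold generically, in the elliptic and hyperbolic cases alike. We also show by an example that the two unfoldings must be independent, as the original proof tacitly assumes.
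\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Consider a diffeomorphism of a $3$-manifold with saddle fixed points $p$ and $q$ whose unstable manifolds have dimensions one and two respectively. These dimensions are called the \emph{indices}. The saddles form a \emph{heterodimensional cycle} if the curves $W^u(p)$ and $W^s(q)$ meet and so do the surfaces $W^s(p)$ and $W^u(q)$. A point where the two surfaces are tangent is a \emph{heterodimensional tangency}. Such tangencies were introduced by D\'iaz, Nogueira and Pujals \cite{DNP06}, and have since been used to produce blenders and robust cycles \cite{DKS14,DP20}.

The subject of this paper is the following result of Kiriki, Nishizawa and Soma. The terminology and the conditions (C1)--(C4) are explained in Section \ref{conditions}.

\begin{mtheorem}[{\cite[Theorem A]{KNS10}}]\label{thm_A}
Let $\{\varphi_{\mu,\nu}\}$ be a $C^2$ family of $C^2$ diffeomorphisms of a $3$-dimensional $C^2$ manifold $M$, with continuations of saddle fixed points $p_{\mu,\nu}$ of index $1$ and $q_{\mu,\nu}$ of index $2$. Assume that
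\begin{itemize}
\item the family is locally $C^2$ linearizable at $q_{\mu,\nu}$;
\item $p=p_{0,0}$ and $q=q_{0,0}$ form a cycle with a nondegenerate heterodimensional tangency $r\in W^s(p)\cap W^u(q)$ and a quasi-transverse intersection $s\in W^u(p)\cap W^s(q)$;
\item the generic conditions {\rm(C1)--(C4)} hold.
\end{itemize}
Then there is $\varepsilon>0$ such that one of the intervals $(0,\varepsilon)$, $(-\varepsilon,0)$ has the following property. For each $\mu$ in it, there are infinitely many $\nu$ at which $p_{\mu,\nu}$ has a quadratic homoclinic tangency that unfolds generically as $\nu$ varies and $\mu$ stays fixed.
\end{mtheorem}

\begin{remark}
\begin{enumerate}
\item We understand (C2) in the form in which it is used in \cite[(4.2)]{KNS10}: the tangency $r$ unfolds generically along the curve of parameters on which the intersection $s$ survives. In \cite{KNS10} the condition is stated before this curve is made the $\mu$-axis, and applied afterwards. The order matters. With the other reading the theorem is false, see Section \ref{example}.
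\item Our proof uses neither the positivity of the eigenvalues in (C1) nor the assumption $v_0\ne0$ in (C4).
\end{enumerate}
\end{remark}

In \cite{KNS10}, Theorem \ref{thm_A} is combined with results of Viana \cite{V93} and Romero \cite{R95} to obtain strange attractors and $C^2$ robust tangencies. Its proof there has three stages. A tangency is first located by the Intermediate Value Theorem, separately for $r$ of elliptic and of hyperbolic type. It is then shown to be quadratic by a $C^2$ inclination lemma and a comparison of curvatures. Finally, the velocities of the two invariant manifolds are estimated. Kiriki and Soma \cite[Proposition 2.1]{KS12} also use the Intermediate Value Theorem, for elliptic tangencies in a specially constructed family. We know of no other proof of the full statement.

Here the three stages are replaced by the persistence of one nondegenerate zero. The tools are classical. Prescribing the expanding coordinates of an orbit segment at its end and the contracting one at its start goes back to Shilnikov \cite{S67}. Quadratic tangencies are found as nondegenerate solutions of a system of equations by Li and Turaev \cite[Section 3]{LT20}, among others, in the unfolding of a homoclinic tangency. Our limit solution is a tangency between $W^s(p_{\mu,0})\cap W^u(q_{\mu,0})$ and the strong unstable foliation, as in the critical cycles of D\'iaz and Rocha \cite{DR92}. See also D\'iaz and Ures \cite{DU94} for an earlier passage from heterodimensional cycles to homoclinic tangencies.

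\medskip
\noindent{\bf Outline of the proof of Theorem \ref{thm_A}}:
In linearizing coordinates at $q$, write $W^s(p)$ near $r$ as $z=f$ and $W^u(p)$ near $s$ as $(y,z)=(g,h)$. Fix $\mu$. The $n$-th image of the curve touches the surface when three equations in $(x,y,\nu)$ hold. As $n\to\infty$, they converge in $C^1$ to
$$g|_{x=0}=0,\qquad f=0,\qquad f_x=0.$$
At a solution, the Jacobian of this system is $g_\nu f_yf_{xx}$ up to sign. In Section \ref{lemmas} we find a solution at which this product is nonzero. In Section \ref{proof} we continue it to all large $n$ and read off the theorem. Section \ref{example} is not needed for the proof.

\section{Definitions and generic conditions}\label{conditions}

This section recalls the setting of \cite{KNS10} and expresses it in coordinates. Subscripts on the functions $f,g,h,F$ always denote partial derivatives.

\subsection{Definitions}

\begin{definition}\label{def}
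All curves and surfaces below are regular and belong to $C^2$ families with a real parameter $\lambda$. Coordinates are $C^2$ and may depend on $\lambda$.

(1) An intersection point of two curves is \emph{quasi-transverse} if their tangent lines there differ. Take coordinates in which the second curve is the $z$-axis for all $\lambda$. The intersection \emph{unfolds generically} if it can be continued to a point of the first curve whose velocity with respect to $\lambda$ spans $\mathbb{R}^3$ together with the two tangent lines.

(2) Given a curve and a surface, take coordinates in which the surface is $\{z=0\}$ for all $\lambda$. Let $F(t,\lambda)$ be the third coordinate of a regular parametrization of the curve. A point with $F=F_t=0$ and $F_{tt}\ne0$ is a \emph{quadratic tangency}. It \emph{unfolds generically} if $F_\lambda\ne0$ there.

(3) Given two surfaces $\{z=0\}$ and $\{z=f(x,y,\lambda)\}$, a point with $f=f_x=f_y=0$ is a \emph{nondegenerate heterodimensional tangency} if the Hessian matrix $H$ of $f$ in $(x,y)$ is invertible there. It is \emph{elliptic} if $\det H>0$ and \emph{hyperbolic} if $\det H<0$. It \emph{unfolds generically} if $f_\lambda\ne0$ there.
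\end{definition}

\subsection{Generic conditions}\label{generic}

As throughout \cite{KNS10}, the linearizing coordinates are taken to be $C^2$ in the point and the parameters together. They identify a neighborhood of $q_{\mu,\nu}$ with a cube $D=(-\delta,\delta)^3$, and
\begin{equation}\label{linear}
\varphi_{\mu,\nu}(x,y,z)=(\alpha x,\beta y,\gamma z)
\end{equation}
whenever both points lie in $D$. Here $\alpha,\beta,\gamma$ are $C^2$ functions of $(\mu,\nu)$. After moving $r$ and $s$ along their orbits, we have $r=(u_0,v_0,0)$ and $s=(0,0,z_0)$ in $D$. The conditions are as follows.

\begin{enumerate}[({C}1)]
\item $0<\gamma<1<\beta<\alpha$.
\item The tangency $r$ unfolds generically in $\mu$ along $\nu=0$, where $\nu$ is normalized as in \eqref{normal} below.
\item The intersection $s$ unfolds generically in $\nu$ along $\mu=0$.
\item $v_0\ne0$; the direction of $W^u(p)$ at $s$ has nonzero $x$-component; and $f_{xx}(u_0,v_0)\ne0$, where $z=f(x,y)$ describes $W^s(p)$ near $r$.
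\end{enumerate}

Thus, for small $(\mu,\nu)$, the pieces of the invariant manifolds through $s$ and $r$ continue as graphs of $C^2$ functions:
\begin{align*}
l_{\mu,\nu}&=\{(t,g(t,\mu,\nu),h(t,\mu,\nu))\,;\,t\in I\}\subset W^u(p_{\mu,\nu})\cap D,\\
\Sigma_{\mu,\nu}&=\{(x,y,f(x,y,\mu,\nu))\,;\,(x,y)\in O\}\subset W^s(p_{\mu,\nu})\cap D,
\end{align*}
where $I$ and $O$ are open neighborhoods of $0$ and $(u_0,v_0)$, and $g(0,0,0)=0$.

Condition (C3) says that $(1,g_t,h_t)$, $(0,g_\nu,h_\nu)$ and $(0,0,1)$ are independent, that is, $g_\nu(0,0,0)\ne0$. So the equation $g(0,\mu,\nu)=0$ defines a $C^2$ curve $\nu=\tilde\nu(\mu)$. Following \cite{KNS10}, we take $\nu-\tilde\nu(\mu)$ as the second parameter, which does not affect the conclusion of Theorem \ref{thm_A}. Then
\begin{equation}\label{normal}
g(0,\mu,0)=0,\qquad g_\nu(0,\mu,0)\ne0\qquad\text{for all small }\mu.
\end{equation}
In these parameters, the assumptions on $r$ give
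\begin{equation}\label{tangency}
f=f_x=f_y=0,\qquad f_\mu\,f_{xx}\det H\ne0\qquad\text{at }(u_0,v_0,0,0).
\end{equation}

\section{Two lemmas about nondegenerate zeros}\label{lemmas}

The first lemma solves the limit system. The second is the standard fact that a nondegenerate zero survives $C^1$ perturbations.

\begin{lemma}\label{fold}
For every sufficiently small $\mu\neq 0$ of a suitable fixed sign, there is $(x_*,y_*)\in O$ with $y_*\ne0$ such that
$$f=f_x=0,\qquad f_y\,f_{xx}\ne0\qquad\text{at }(x_*,y_*,\mu,0).$$
\end{lemma}

\begin{proof}
Set $\nu=0$. By \eqref{tangency}, the $C^1$ map $(x,y,\mu)\mapsto(f,f_x,f_y)$ vanishes at $(u_0,v_0,0)$ and has Jacobian $f_\mu\det H\ne0$ there. Hence there is a $C^1$ curve $(x(\theta),y(\theta),\mu(\theta))$, passing through this point at $\theta=0$, along which
$$f=0,\qquad f_x=0,\qquad f_y=\theta.$$
Differentiating the first identity gives $\theta y'+f_\mu\mu'=0$, so $\mu'(0)=0$. The other two then give $H(x'(0),y'(0))^T=(0,1)^T$, so $y'(0)=f_{xx}/\det H\ne0$. On a short interval $0<\theta<\theta_0$ we therefore have $y(\theta)\ne0$ and $f_yf_{xx}=\theta f_{xx}\ne0$, and $\mu'=-\theta y'/f_\mu$ is nonzero with constant sign. Thus $\mu(\theta)$ takes all small values of that sign.
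\end{proof}

\begin{lemma}\label{persist}
Let $G_n\to G$ in $C^1$, as maps from a neighborhood of $w\in\mathbb{R}^3$ to $\mathbb{R}^3$. If $G(w)=0$ and $L=DG(w)$ is invertible, then for large $n$ there are zeros $w_n$ of $G_n$ with $w_n\to w$ and $DG_n(w_n)$ invertible.
\end{lemma}

\begin{proof}
On a small closed ball about $w$ we have $\|\mathrm{Id}-L^{-1}DG_n\|\le1/2$ for large $n$, so $DG_n$ is invertible there. Since $G_n(w)\to0$, the map $v\mapsto v-L^{-1}G_n(v)$ is a contraction of this ball into itself for large $n$. Its fixed point $w_n$ satisfies $|w_n-w|\le2|L^{-1}G_n(w)|$.
\end{proof}

\section{Proof of Theorem \ref{thm_A}}\label{proof}

Fix a small $\mu$ and a point $(x_*,y_*)$ as in Lemma \ref{fold}, and drop $\mu$ from the notation.

\subsection{Existence of homoclinic tangencies}

The image of $l_\nu$ under the $n$-th power of the linear map \eqref{linear} is parametrized by $x\mapsto(x,Y(x,\nu),Z(x,\nu))$, where
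$$Y=\beta^ng(\alpha^{-n}x,\nu),\qquad Z=\gamma^nh(\alpha^{-n}x,\nu).$$
In the coordinates $(x,y,f(x,y,\nu)-z)$, the surface $\Sigma_\nu$ is a coordinate plane and the third coordinate of this curve is
$$F(x,\nu)=f(x,Y(x,\nu),\nu)-Z(x,\nu).$$
We want to solve $F=F_x=0$. To do so, we treat $y=Y$ as a third equation and divide it by $\beta^n$. That is, on a small ball about $(x_*,y_*,0)$ we define, for large $n$,
$$
G_n(x,y,\nu)=\begin{pmatrix}
g-\beta^{-n}y\\
f-\gamma^nh\\
f_x+(\beta/\alpha)^ng_tf_y-(\gamma/\alpha)^nh_t
\end{pmatrix},
$$
where $f,f_x,f_y$ are evaluated at $(x,y,\nu)$ and $g,h,g_t,h_t$ at $(\alpha^{-n}x,\nu)$. The first entry vanishes exactly when $y=Y(x,\nu)$, and
\begin{equation}\label{key}
G_n(x,Y(x,\nu),\nu)=\bigl(0,\,F(x,\nu),\,F_x(x,\nu)\bigr).
\end{equation}

Each of $1/\alpha$, $1/\beta$, $\gamma$, $\beta/\alpha$, $\gamma/\alpha$ is a $C^1$ function of $\nu$ of modulus less than one, so its $n$-th power tends to $0$ in $C^1$ near $\nu=0$. Since $f,g,h$ are $C^2$, it follows that $G_n$ converges in $C^1$ to
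$$G(x,y,\nu)=\bigl(g(0,\nu),\,f(x,y,\nu),\,f_x(x,y,\nu)\bigr).$$
By \eqref{normal} and Lemma \ref{fold}, $G$ vanishes at $(x_*,y_*,0)$, and at this point
$$
\frac{\partial G}{\partial(\nu,y,x)}=
\begin{pmatrix}g_\nu&0&0\\ {*}&f_y&0\\ {*}&{*}&f_{xx}\end{pmatrix}
$$
is invertible. Lemma \ref{persist} gives zeros $(x_n,y_n,\nu_n)\to(x_*,y_*,0)$ of $G_n$ at which $DG_n$ is invertible. Thus $y_n=Y(x_n,\nu_n)$, and $F=F_x=0$ at $(x_n,\nu_n)$ by \eqref{key}.

At $(x_n,\nu_n)$, the point $(x,Y,Z)$ is therefore a point $\tau_n$ of $\Sigma_{\nu_n}\subset D$, and it stays in $D$ for nearby $(x,\nu)$. An orbit segment of the linear map with both ends in $D$ lies entirely in $D$, because the modulus of each coordinate is monotone along it. Hence these points $(x,Y,Z)$ belong to $\varphi_\nu^n(l_\nu)\subset W^u(p_\nu)$, and $\tau_n$ is a homoclinic tangency of $p_{\nu_n}$.

\subsection{Quadratic contact and generic unfolding}

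Near $(x_n,\nu_n)$, the left side of \eqref{key} is the immersion $(x,\nu)\mapsto(x,Y,\nu)$ followed by a local diffeomorphism. So the right side has rank two. As $F_x=0$ at $(x_n,\nu_n)$, this means that
$$0\ne\det\frac{\partial(F,F_x)}{\partial(\nu,x)}=F_\nu\,F_{xx}\qquad\text{at }(x_n,\nu_n).$$
By Definition \ref{def}\,(2), $\tau_n$ is quadratic and unfolds generically with respect to $\nu$.

Finally, if $\nu_n=0$ for infinitely many $n$, then $g(0,0)=0$ gives
$$y_n=\beta^ng(\alpha^{-n}x_n,0)=O(|\beta/\alpha|^n)$$
for these $n$, contrary to $y_n\to y_*\ne0$. Since $\nu_n\to0$, the sequence $\nu_n$ thus takes infinitely many values. This proves Theorem \ref{thm_A}.\qed

\section{An example concerning the condition (C2)}\label{example}

In the parameters used before the normalization \eqref{normal}, our condition (C2) reads $f_\mu g_\nu-f_\nu g_\mu\ne0$. It says that $r$ and $s$ unfold independently. We show that it cannot be replaced by $f_\mu\ne0$ in those parameters.

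\begin{proposition}
There is a $C^\infty$ family which satisfies the hypotheses of Theorem \ref{thm_A} with {\rm(C2)} imposed before the normalization, and in which $p_{\mu,\nu}$ never has a homoclinic point.
\end{proposition}

\begin{proof}
\emph{A flow.} Choose a smoothed triangular wave $\sigma:\mathbb{R}\to\mathbb{R}$ with $\sigma(y+1)=-\sigma(y)$, $\sigma(y)=y$ for $|y|\le1/3$, $\sigma>0$ on $(0,1)$ and $\sigma'\le0$ on $[1/2,1]$. Choose a smooth $\rho:\mathbb{R}\to[0,1]$ equal to $0$ on $(-\infty,-1/6]$ and to $1$ on $[-1/12,\infty)$. On $M=\mathbb{R}^3/\mathbb{Z}(0,1,-1)$, let $\Phi$ be the time-one map of
$$(\dot x,\dot y,\dot z)=\rho(y+z)\,\bigl(2x\sigma'(y)\sigma'(z),\ \sigma(y)\sigma'(z),\ -\sigma'(y)\sigma(z)\bigr).$$
Near $q=(0,0,0)$ it is the linear map $(e^2x,ey,e^{-1}z)$, and $p=(0,1,0)=(0,0,1)$ is a saddle of index one. The segment $\{x=y=0,\ 0<z<1\}$ flows from $p$ to $q$, and the strip $\{z=0,\ 0<y<1\}$ flows from $q$ to $p$.

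\emph{The family.} Let $B_s$ and $B_r$ be the open balls of radius $1/20$ about $s=(0,0,1/4)$ and $r=(0,1/4,0)$. Let $\chi\ge0$ be a smooth function supported in $B_s\cup B_r$ and equal to $1$ near $s$ and $r$. Fix a small $\kappa>0$. For small $|c|$, define $P_c$ to be the identity off the balls and
$$
P_c=\mathrm{id}+\chi\cdot
\begin{cases}
\bigl(\kappa(z-\tfrac14),\,c,\,0\bigr)&\text{on }B_s,\\
\bigl(0,\,0,\,c+\kappa x^2+\kappa(y-\tfrac14)^2\bigr)&\text{on }B_r.
\end{cases}
$$
This is a diffeomorphism preserving each ball. For $(\mu,\nu)$ near $(0,0)$, set $\varphi_{\mu,\nu}=P_c\circ\Phi$ with $c=\mu+\nu$.

The points $\Phi^k(s)$ and $\Phi^k(r)$ with $k\ne0$ stay away from the balls. So near $s$, $W^s(q)$ contains the $z$-axis and $W^u(p)$ contains the line $\{(\kappa(z-\frac14),c,z)\}$. Near $r$, $W^s(p)$ contains $\{z=0\}$ and $W^u(q)$ contains $\{z=c+\kappa x^2+\kappa(y-\frac14)^2\}$. At $c=0$, therefore, $s$ is quasi-transverse, $r$ is an elliptic tangency, and each unfolds generically in $\mu$ as well as in $\nu$. Condition (C1) is clear. Condition (C4) holds because the backward orbit of $r$ lies on the positive $y$-axis, $\kappa\ne0$, and $r$ is elliptic.

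\emph{No homoclinic points.} We work in the cover $\mathbb{R}^3$ with the sets
$$K_+=\{0\le y\le1,\ 0<z<1\},\qquad K_-=\{-\tfrac23\le y\le0,\ 0<z<1\}.$$
The flow preserves the planes on which $y$ or $z$ is an integer, and $\dot y\ge0$ on $\{-1\le y\le-2/3,\ 0<z<1\}$. Hence $\Phi(K_\pm)\subset K_\pm$. If $c\ge0$, then $P_c(K_+)\subset K_+$, since the only lifted balls meeting $K_+$ are $B_s$ and $B_r$, and $P_c$ decreases neither $y$ nor $z$. If $c\le0$, then $P_c(K_-)\subset K_-$, since the only lifted ball meeting $K_-$ is $B_s$, where $P_c$ preserves $z$ and does not increase $y$.

One branch of $W^u(p)\setminus\{p\}$ starts from $(0,0,1)$ inside $K_+\cap K_-$, so it stays in $K_+$ or in $K_-$. The other is the segment $\{x=0,\ y=1,\ 0<z<1\}$, which misses the balls. Thus $z\notin\mathbb{Z}$ on the invariant set $W^u(p)\setminus\{p\}$, whereas $z\in\mathbb{Z}$ on $W^s_{\mathrm{loc}}(p)$. So $p$ has no homoclinic point.
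\end{proof}

\begin{thebibliography}{99}

\bibitem{DKS14} L. J. D\'iaz, S. Kiriki and K. Shinohara, \emph{Blenders in centre unstable H\'enon-like families: with an application to heterodimensional bifurcations}, Nonlinearity \textbf{27} (2014), 353--378; arXiv:1304.3965.

\bibitem{DNP06} L. J. D\'iaz, A. Nogueira and E. R. Pujals, \emph{Heterodimensional tangencies}, Nonlinearity \textbf{19} (2006), 2543--2566.

\bibitem{DP20} L. J. D\'iaz and S. A. P\'erez, \emph{Nontransverse heterodimensional cycles: stabilisation and robust tangencies}, arXiv:2011.08926.

\bibitem{DR92} L. J. D\'iaz and J. Rocha, \emph{Nonconnected heterodimensional cycles: bifurcation and stability}, Nonlinearity \textbf{5} (1992), 1315--1341.

\bibitem{DU94} L. J. D\'iaz and R. Ures, \emph{Persistent homoclinic tangencies and the unfolding of cycles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{11} (1994), 643--659.

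\bibitem{KNS10} S. Kiriki, Y. Nishizawa and T. Soma, \emph{Heterodimensional tangencies on cycles leading to strange attractors}, Discrete Contin. Dyn. Syst. \textbf{27} (2010), 285--300; arXiv:0802.3745. Equation numbers refer to the arXiv version.

\bibitem{KS12} S. Kiriki and T. Soma, \emph{$C^2$-robust heterodimensional tangencies}, Nonlinearity \textbf{25} (2012), 3277--3299; arXiv:1109.4200.

\bibitem{LT20} D. Li and D. Turaev, \emph{Persistent heterodimensional cycles in periodic perturbations of Lorenz-like attractors}, Nonlinearity \textbf{33} (2020), 971--1015; arXiv:1712.02674.

\bibitem{R95} N. Romero, \emph{Persistence of homoclinic tangencies in higher dimensions}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 735--757.

\bibitem{S67} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. \textbf{3} (1967), 353--371.

\bibitem{V93} M. Viana, \emph{Strange attractors in higher dimensions}, Bol. Soc. Brasil. Mat. (N.S.) \textbf{24} (1993), 13--62.

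\end{thebibliography}

\end{document}
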